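\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\Si{\Sigma}
\def\na{\nabla}
\def\lra{\longrightarrow}
\def\d{\textnormal{d}}
\def\vol{\textnormal{vol}}
\def\supp{\textnormal{supp}}
\def\dist{\textnormal{dist}}

\title{Infinite-Order Vanishing and\\Tameness of Almost Complex 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Cattalani's theorem, predicted by Gromov, that an almost complex 4-manifold with many pseudoholomorphic curves is tamed by a symplectic form. The original proof deforms possibly rigid and singular curves as curves with boundary. We replace that step by a pointwise inequality for an explicit Thom form. It shows that infinite-order vanishing of a null-homologous complex cycle spreads along every curve.
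\end{abstract}

\tableofcontents

\section{Introduction}\label{intro_sec}

Since Gromov's paper \cite{Gr}, symplectic forms have been used to produce pseudoholomorphic curves. In dimension 4, one can hope to reverse the process and recover a symplectic form from a large enough supply of curves. The obstruction to be overcome was identified by Sullivan.

Let $(X,J)$ be a closed almost complex manifold with a Hermitian metric, and let $\P\lra X$ be the bundle of complex tangent lines. A 2-form $\alpha$ defines a function on $\P$ by $\alpha(\ell):=\alpha(v,Jv)$, where $v\in\ell$ is a unit vector. The form is \textit{semipositive} if this function is nonnegative, and it \textit{tames} $J$ if this function is positive. A closed taming form is symplectic. By a \textit{complex cycle} we mean a finite positive Borel measure $\mu$ on $\P$ such that $\int_\P\alpha\,\d\mu=0$ for all exact $\alpha$. It is \textit{null-homologous} if the same holds for all closed $\alpha$.

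\begin{prp}[{\cite[Theorem III.2]{Sullivan}}]\label{sullivan_prp}
If no symplectic form tames $J$, then $X$ carries a nonzero null-homologous complex cycle.
\end{prp}

Gromov suggested in \cite[2.4.$\textnormal{A}'$]{Gr} that a 4-manifold with many curves should be tamed, with a symplectic form obtained by averaging over the curves. Averaging needs curves that move in smooth families. Cattalani proved the following theorem, in which the connecting curves may be rigid, singular, and reducible. The terms in it are defined in Section~\ref{curves_sec}.

\begin{thm}[{\cite[Theorem 1]{Cat}}]\label{main_thm}
Let $(X,J)$ be a closed almost complex 4-manifold in which any two points lie on a common closed connected pseudoholomorphic curve. Assume that at least one of the following holds:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{free_it} some pseudoholomorphic curve is free;
\item\label{imm_it} some immersed pseudoholomorphic curve, of genus $g$ and with $n$ nodes, has self-intersection number at least $2g+2n$;
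\item\label{rat_it} some embedded rational curve has nonnegative self-intersection number;
\item\label{many_it} there are uncountably many embedded rational curves.
\end{enumerate}
Then $J$ is tamed by a symplectic form.
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{main_thm}. The argument in \cite{Cat} shows that a null-homologous complex cycle is \textit{identically zero} near more and more curves. Our starting observation is that much less is needed. Write $\mu_X$ for the pushforward of $\mu$ to $X$, and let
$$Z(\mu):=\big\{x\in X:\ \mu_X(B(x,r))=O(r^k)\textnormal{ as }r\to0,\textnormal{ for every }k\big\}$$
be the set of points at which $\mu$ \textit{vanishes to infinite order}. A nonzero measure cannot vanish to infinite order everywhere. It is therefore enough to spread this weaker property along curves, and for that one can afford errors of high polynomial order.

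For a closed curve $C$, let $\langle\mu,C\rangle:=\int_\P\alpha\,\d\mu$, where $\alpha$ is any closed form Poincar\'e dual to $C$.

\begin{thm}\label{spread_thm}
Let $(X,J)$ be a closed almost complex 4-manifold, $\mu$ a complex cycle, and $u:\Si\lra X$ a closed irreducible pseudoholomorphic curve with image $C$. Suppose that there is a point $p\in\Si$ such that either
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{vanish_it} $u(p)\in Z(\mu)$, or
\item\label{line_it} $\d_pu\neq0$ and the line $\d u(T_p\Si)\in\P$ is not in $\supp(\mu)$.
\end{enumerate}
If $\langle\mu,C\rangle\leq0$, then $C\subset Z(\mu)$.
\end{thm}

Theorem~\ref{main_thm} follows quickly. A free curve provides a first curve to which \ref{line_it} applies. Since \ref{vanish_it} concerns a single point, it then carries the conclusion from one component of a connected curve to the next, and so to all of $X$.

We prove Theorem~\ref{spread_thm} by integrating one form against $\mu$. The graph of $u$ in $X\times\Si$ is embedded, whatever the singularities of $u$, and we write down a Thom form for it on a tube of variable radius $R:\Si\lra(0,\infty)$. This form has two terms. The first is a determinant, and is nonnegative up to an error quadratic in the distance to the graph. The second is governed by $\Delta\log R$. Taking $\log R$ to be a large multiple of a truncated Green's function makes the second term absorb the error, except on a tiny disk around $p$. That disk is handled by \ref{vanish_it} or \ref{line_it}.

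Section~\ref{discussion_sec} compares this argument with earlier work. Sections~\ref{cycles_sec} and~\ref{curves_sec} collect the facts we need about cycles and curves. The Thom form is constructed and estimated in Section~\ref{thom_sec}, and both theorems are deduced in Section~\ref{proofs_sec}.

\section{Discussion of results}\label{discussion_sec}

\subsection{Comparison with the original proof}

As in \cite{Cat}, we obtain Theorem~\ref{main_thm} from a somewhat more general criterion.

\begin{prp}[{\cite[Proposition 2.4]{Cat}}]\label{criterion_prp}
Let $\varphi$ be a closed semipositive 2-form on a closed almost complex 4-manifold $(X,J)$. If each point of $X$ lies on a closed connected pseudoholomorphic curve over which $\varphi$ has positive integral, then $J$ is tamed by a symplectic form.
\end{prp}

The passage from this criterion to Theorem~\ref{main_thm} is the one in \cite{Cat}, and we include it in full. It uses two classical facts about closed curves, stated in Section~\ref{curves_sec}. The strategy of moving along a chain of curves, and that of giving up positivity on one small disk, are also Cattalani's.

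The difficulty lies in Proposition~\ref{criterion_prp}. Its proof in \cite{Cat} removes a disk from a curve and imposes a totally real boundary condition of large Maslov index. It then establishes smoothness of the resulting moduli space, with point and tangency constraints, and averages over that space. Finally, the averaged current is closed up and smoothed within a prescribed cone. An alternative mentioned in \cite[Section 2.2]{Cat} is to perturb the Cauchy--Riemann equation on the disk, which again requires Fredholm theory and the implicit function theorem. Our proof of Proposition~\ref{criterion_prp} deforms no curve and needs no information about singular points. The only differential equation it solves is the one for the Green's function of $\Si$.

Under hypothesis \ref{line_it}, the conclusion of Theorem~\ref{spread_thm} is weaker than that of \cite[Theorem 2]{Cat}, which says that $C$ misses the support of the cycle. We do not reprove that result or the stability result \cite[Theorem 3]{Cat}; they are not needed for Theorem~\ref{main_thm}.

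\subsection{Related work}

The formula in Lemma~\ref{thom_lmm} is the Thom form of Mathai and Quillen \cite{MQ} over a surface, with an arbitrary profile in place of the Gaussian. Thom forms of embedded curves are compared with $J$ in the inflation procedure; see \cite{McDuff,CPP}. Averaging a positive current through an exponential map, with a controlled loss of positivity, goes back to Demailly \cite{Demailly}. An error quadratic in the distance also appears when two positive currents on an almost complex 4-manifold are paired in \cite[Section 4]{OpenAI}. Gaining curvature from a weight with a logarithmic pole is a standard device in complex analysis. Rosay \cite{Rosay} showed that a pseudoholomorphic curve need not be the logarithmic pole of any plurisubharmonic function, so the usual integrable construction of positive Thom forms is not available here.

\section{Preliminaries: cycles}\label{cycles_sec}

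We recall Sullivan's argument, as it is very short in our formulation.

\begin{proof}[Proof of Proposition~\ref{sullivan_prp}]
The closed 2-forms define a linear subspace of $C^0(\P)$. By assumption, it misses the open convex cone of positive functions. The Hahn--Banach theorem gives a nonzero continuous functional which is zero on the subspace and nonnegative on the cone. By the Riesz representation theorem, it is a positive measure.
\end{proof}

From now on, $X$ has dimension 4.

\begin{lmm}\label{density_lmm}
If $Z(\mu)=X$, then $\mu=0$.
\end{lmm}

\begin{proof}
Suppose that some closed cube in a coordinate chart has $\mu_X$-measure $m>0$. Divide it into 16 closed cubes of half the side, keep one of largest measure, and repeat. The $k$-th cube has diameter $O(2^{-k})$ and measure at least $2^{-4k}m$. The point common to all these cubes is therefore not in $Z(\mu)$.
\end{proof}

\section{Preliminaries: curves}\label{curves_sec}

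A \textit{closed pseudoholomorphic curve}, or just a \textit{curve}, is a map $u:\Si\lra X$ from a closed Riemann surface $(\Si,j)$ which satisfies $\d u\circ j=J\circ\d u$ and is nonconstant on each component. We often denote it by its image. It is \textit{connected} if its image is connected, and \textit{irreducible} if $\Si$ is connected. An immersed curve has $n$ \textit{nodes} if a small perturbation of it has exactly $n$ double points, all transverse and positive. Its self-intersection number is then $2n$ plus the degree of its normal bundle.

An irreducible curve is \textit{free} if the moduli space of curves is a smooth manifold near it, and the forgetful and evaluation maps on the corresponding space of curves with one marked point are smooth submersions \cite[Definition 4.2]{Cat}. Trivializing the forgetful map over a ball $B$ then gives a submersion
$$\Phi:B\times\Si\lra X$$
such that each $\Phi_b:=\Phi(b,\cdot)$ is pseudoholomorphic for some complex structure on the oriented surface $\Si$, and $\Phi_0$ is the given curve. We call such a map a \textit{free family}. This is all that we use about free curves.

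The next two results are classical. They serve only to produce the form $\varphi$ of Proposition~\ref{criterion_prp} from \ref{free_it}--\ref{many_it}.

\begin{prp}[{\cite[Theorem 2.6.3]{MS}}]\label{positivity_prp}
Two irreducible curves with different images have nonnegative intersection number. It is positive if the images meet.
\end{prp}

\begin{prp}[{\cite{HLS}, \cite[Section 2.2]{Wendl}}]\label{automatic_prp}
An immersed irreducible curve of genus $g$ whose normal bundle has degree at least $2g$ belongs to a free family.
\end{prp}

The second result is automatic transversality with one point constraint. The normal Cauchy--Riemann operator is onto in degree at least $2g-1$, so the moduli space is smooth. Requiring a zero at a given point lowers the degree by one, so the evaluation map is a submersion in degree at least $2g$.

The following lemma is Gromov's averaging construction; compare \cite[Lemma 5.1]{Cat}.

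\begin{lmm}\label{average_lmm}
If $\Phi$ is a free family, then $\Phi_0$ is Poincar\'e dual to a closed semipositive form.
\end{lmm}

\begin{proof}
Let $\nu$ be a nonnegative compactly supported form of top degree on $B$ with integral 1. Pull it back to $B\times\Si$ and integrate along the fibers of the submersion $\Phi$. This gives a smooth 2-form $\varphi$ with
$$\int_X\varphi\wedge\beta=\int_B\Big(\int_\Si\Phi_b^*\beta\Big)\nu\qquad\textnormal{for all 2-forms }\beta.$$
For closed $\beta$, the right side equals $\int_\Si\Phi_0^*\beta$. Thus $\varphi$ is closed and dual to $\Phi_0$. For a vector field $v$, the form $\beta=\vol(v,Jv,\cdot,\cdot)$ is semipositive and $\varphi\wedge\beta=\varphi(v,Jv)\vol$. Hence $\int_X\varphi(v,Jv)\vol\geq0$ for every $v$, and so $\varphi$ is semipositive.
\end{proof}

\section{Construction of a Thom form}\label{thom_sec}

This section proves Proposition~\ref{estimate_prp}, after two algebraic lemmas.

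Let $E$ be an oriented Euclidean bundle of rank 4 over a surface $\Si$ with area form $\sigma$, and let $\na$ be a metric connection on $E$. Its curvature is $\sigma\otimes Q$ for a skew endomorphism $Q$. The fibers of $E$ carry the volume form $\vol$ and the 2-form $\Omega:=*\langle Q\,\cdot,\cdot\rangle$. Let $N\lra\Si$ be a smooth map, along which we pull back $E$, $\na$, and $\sigma$. If $\beta$ is a $k$-form on the fibers of $E$ and $\theta$ is an $E$-valued 1-form on $N$, we write $\beta(\theta)$ for the $k$-form $\beta(\theta\,\cdot,\dots,\theta\,\cdot)$ on $N$.

\begin{lmm}\label{thom_lmm}
For every section $Y$ of $E$ over $N$ and every smooth function $F$ on $[0,\infty)$, the following 4-form is closed:
$$U:=-F'(|Y|^2)\,\vol(\na Y)-\tfrac12F(|Y|^2)\,\sigma\wedge\Omega(\na Y).$$
\end{lmm}

\begin{proof}
Put $\theta=\na Y$. Compute at one point, in an oriented orthonormal frame of $E\lra\Si$ whose connection form vanishes there. Then $\d\theta_i=(QY)_i\,\sigma$ and $\d|Y|^2=2Y^\flat(\theta)$. It follows that
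$$\d\big(\vol(\theta)\big)=\sigma\wedge(\iota_{QY}\vol)(\theta),\qquad \d|Y|^2\wedge\vol(\theta)=0,\qquad \d\big(\sigma\wedge\Omega(\theta)\big)=0,$$
the last because $\Si$ has dimension 2. Therefore,
$$\d U=-F'(|Y|^2)\,\sigma\wedge\big(\iota_{QY}\vol+Y^\flat\wedge\Omega\big)(\theta).$$
The expression in parentheses is linear in $Q$, so we may assume that $QY=Y_1e_2-Y_2e_1$ in some oriented orthonormal basis. Then $\Omega=e^3\wedge e^4$ and $\iota_{QY}\vol=-(Y_1e^1+Y_2e^2)\wedge e^3\wedge e^4=-Y^\flat\wedge\Omega$.
\end{proof}

\begin{lmm}\label{det_lmm}
Let $L=L'+L''$ be the splitting of a real linear map $\C^2\lra\C^2$ into its complex linear and antilinear parts. Then $\det_\R L\geq-K|L''|^2$, where $K$ depends only on an upper bound for $|L|$.
\end{lmm}

\begin{proof}
Conjugation by $i$ takes $L'+sL''$ to $L'-sL''$, so the polynomial $\det_\R(L'+sL'')$ is even in $s$. Its constant term is $|\det_\C L'|^2\geq0$, and its other coefficients are $O(|L''|^2)$.
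\end{proof}

\begin{prp}\label{estimate_prp}
Let $\mu$, $u$, $C$, and $p$ be as in Theorem~\ref{spread_thm}, satisfying \ref{vanish_it} or \ref{line_it}, and let $\lambda\geq1$. There are constants $c,M>0$ such that, for every small $r>0$, some positive multiple of the Poincar\'e dual of $C$ is represented by a closed 2-form $\alpha$ with
\begin{equation}\label{main_eq}
\int_\P\alpha\,\d\mu\ \geq\ c\,r^{2-\lambda}\,\mu_X\big(B(x_0,r)\big)-\frac Mr\qquad\textnormal{for all }x_0\in C.
\end{equation}
\end{prp}

\begin{proof}
The letters $c$ and $M$ denote positive constants which may change from line to line. They may depend on $\lambda$, but not on $r$.

\medskip\noindent\textit{Step 1: a neighborhood of the graph.}
Give $\Si$ a conformal metric with area form $\sigma$ and total area $2\pi$. Fix a unitary connection $\na$ on $E:=u^*TX$, with $\Omega$ as above, and let $\omega:=\langle J\,\cdot,\cdot\rangle$ on the fibers of $E$. For a fixed small $\varepsilon>0$, define
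$$N:=\big\{(x,z)\in X\times\Si:\dist(x,u(z))<\varepsilon\big\},\qquad y(x,z):=\exp_{u(z)}^{-1}(x)\in E_z.$$
Thus $y$ identifies $N$ with a disk bundle in $E$, and $|y|=\dist(x,u(z))$. Along the graph of $u$, where $y=0$, we have
\begin{equation}\label{graph_eq}
\na y(\xi,\xi')=\xi-\d u(\xi')\qquad\textnormal{for }\xi\in T_xX,\ \xi'\in T_z\Si.
\end{equation}
This map is complex linear. Hence the antilinear part of $\na y$ is $O(|y|)$ on $N$.

Given a complex line $\ell\subset T_xX$ and $z\in\Si$, choose unit vectors $v\in\ell$ and $\zeta\in T_z\Si$. We write $U(\ell,z)$ for the value of a 4-form $U$ on $(v,Jv,\zeta,j\zeta)$, and $\det\theta$ for the value of $\vol(\theta)$ on the same vectors. By \eqref{graph_eq} and Lemma~\ref{det_lmm}, after shrinking $\varepsilon$ there is $K>0$ such that
\begin{equation}\label{K_eq}
\det(\na y+L)\geq-K|y|^2,\qquad|\Omega(\na_vy,\na_{Jv}y)|\leq K,\qquad\tfrac12\leq\omega(\na_vy,\na_{Jv}y)\leq2
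\end{equation}
on $N$, for every complex linear $L:\ell\oplus T_z\Si\lra E_z$ of norm at most 1. With $K$ fixed, set
$$A:=4K\lambda+2K+4,\qquad\delta:=r^{1/(2A+4)}.$$

\medskip\noindent\textit{Step 2: the radius and the profile.}
Fix a smooth nonincreasing function $\chi$ equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Let $w$ be a holomorphic coordinate centered at $p$, and let $D:=\{|w|<\delta\}$. Let $G\geq0$ be a Green's function with pole at $p$. That is, $\Delta G=1$ on $\Si-\{p\}$, and $h:=G+\log|w|$ is smooth near $p$; here $\Delta=\textnormal{div}\,\textnormal{grad}$. Define a smooth function $G_\delta$ on $\Si$ to be $G$ outside $D$ and
$$G_\delta:=h+\log(1/\delta)-\big(1-\chi(|w/\delta|^2)\big)\log|w/\delta|\qquad\textnormal{on }D.$$
The last term is a fixed smooth function of $w/\delta$. So, for small $r$,
\begin{equation}\label{G_eq}
0\leq G_\delta\leq\log(1/\delta)+M,\qquad|\d G_\delta|\leq M\delta^{-1},\qquad|\Delta G_\delta|\leq M\delta^{-2}.
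\end{equation}
The radius of our tube is $R:=r^{1/2}e^{AG_\delta}$. Since $r^{1/2}=\delta^{A+2}$, it satisfies
\begin{equation}\label{R_eq}
r^{1/2}\leq R\leq M\delta^2<\min(\varepsilon,1).
\end{equation}
The profile is $F(t):=\chi(t)(t+r)^{-\lambda}$. As $-F'=\lambda F/(t+r)-\chi'(t)(t+r)^{-\lambda}$, we have
\begin{equation}\label{F_eq}
-F'\geq F/2\geq0,\qquad-tF'\leq\lambda F+M.
\end{equation}

\medskip\noindent\textit{Step 3: the form.}
Let $\rho:=\log R$. We apply Lemma~\ref{thom_lmm} to the section $Y:=y/R$ and the metric connection $\widetilde\na:=\na+(\d\rho\circ j)J$. Since $\d(\d\rho\circ j)=-(\Delta\rho)\sigma$ and $*\omega=\omega$, this connection has $\Omega-(\Delta\rho)\omega$ in place of $\Omega$. Since $2\partial\rho=\d\rho-i\,\d\rho\circ j$, we also have
$$\widetilde\na Y=R^{-1}\eta,\qquad\textnormal{where}\quad\eta:=\na y-2\,\partial\rho\otimes y.$$
With $t:=|y|^2/R^2$, the resulting closed form $U$ on $N$ satisfies
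\begin{equation}\label{U_eq}
R^2\,U(\ell,z)=-F'(t)R^{-2}\det\eta+\tfrac12F(t)\,\big((A\Delta G_\delta)\,\omega-\Omega\big)(\na_vy,\na_{Jv}y).
\end{equation}
Both $U$ and $F(t)$ are supported in the tube $\{|y|\leq R\}$, and we extend them by zero to $X\times\Si$. Let $\alpha$ be the integral of $U$ along $\Si$. It is a closed 2-form on $X$, and
$$\alpha(\ell)=\int_\Si U(\ell,z)\,\sigma.$$
The integral of $U$ over each fiber of $N\lra\Si$ is $\kappa:=\int_{\R^4}-F'(|Y|^2)\,\d Y>0$. So $U/\kappa$ is a Thom form of the graph \cite[Section 6]{BottTu}, and
$$\int_X\alpha\wedge\beta=\int_{X\times\Si}U\wedge\beta=\kappa\int_\Si u^*\beta$$
for every closed 2-form $\beta$ on $X$. Thus $\alpha/\kappa$ is Poincar\'e dual to $C$.

\medskip\noindent\textit{Step 4: the pointwise inequality.}
On the tube, $\eta-\na y$ is complex linear and has norm at most $M\delta$, by \eqref{G_eq} and \eqref{R_eq}. Hence \eqref{K_eq} gives $\det\eta\geq-K|y|^2$ for small $r$.

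Suppose first that $z\notin D$, so that $\Delta G_\delta=1$. By \eqref{U_eq}, \eqref{K_eq}, \eqref{F_eq}, and the choice of $A$,
$$R^2\,U(\ell,z)\ \geq\ KtF'(t)+\Big(\frac A4-\frac K2\Big)F(t)\ \geq\ F(t)-M.$$
As $1\leq R^{-2}\leq1/r$, it follows that
\begin{equation}\label{point_eq}
U(\ell,z)\geq F(t)-M/r.
\end{equation}
This is also true off the tube, where $U$ and $F(t)$ vanish.

Now suppose that $z\in D$ and that $(x,z)$ is in the tube. Then $x\in B(u(p),M\delta)$.

In case \ref{vanish_it}, a crude bound suffices. By \eqref{U_eq}, there is $k$ independent of $r$ such that $|U(\ell,z)|+F(t)\leq\delta^{-k}$. So \eqref{point_eq} fails by at most $\delta^{-k}$, and only for lines $\ell$ over $B(u(p),M\delta)$. The integral of this defect against $\mu$ is at most $\delta^{-k}\mu_X(B(u(p),M\delta))$, which is bounded because $u(p)\in Z(\mu)$.

In case \ref{line_it}, we claim that \eqref{point_eq} remains true for $\ell\in\supp(\mu)$. At the point $(u(p),p)$, \eqref{graph_eq} shows that $\det\na y>0$ for every $\ell$ other than $\d u(T_p\Si)$. The compact set $\supp(\mu)$ omits that line. By continuity, $\det\eta\geq c$ at all the points in question once $r$ is small. Then \eqref{U_eq} and \eqref{K_eq}--\eqref{F_eq} give
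$$R^2\,U(\ell,z)\geq\big(c\,\delta^{-4}-M\delta^{-2}\big)F(t)\geq F(t),$$
which proves the claim.

\medskip\noindent\textit{Step 5: integration.}
In both cases, Step 4 yields
$$\int_\P\alpha\,\d\mu\ \geq\ \int_X\Big(\int_\Si F(t)\,\sigma\Big)\d\mu_X-\frac Mr.$$
Let $x_0\in C$. If $x$ and $u(z)$ both lie in $B(x_0,r)$, then $|y|\leq2r$. So $t\leq4r$ by \eqref{R_eq}, and $F(t)\geq(5r)^{-\lambda}$. Since $u$ is Lipschitz, the set of $z$ with $u(z)\in B(x_0,r)$ has area at least $cr^2$. As $F\geq0$, this gives \eqref{main_eq}.
\end{proof}

\section{Proofs of the main theorems}\label{proofs_sec}

We deduce Theorem~\ref{spread_thm}, Proposition~\ref{criterion_prp}, and Theorem~\ref{main_thm}, in that order.

\begin{proof}[{\bf{\emph{Proof of Theorem~\ref{spread_thm}}}}]
The left side of \eqref{main_eq} is a positive multiple of $\langle\mu,C\rangle$, so it is nonpositive. Hence $\mu_X(B(x_0,r))=O(r^{\lambda-3})$ for every $x_0\in C$ and every $\lambda\geq1$.
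\end{proof}

\begin{proof}[{\bf{\emph{Proof of Proposition~\ref{criterion_prp}}}}]
Let $\mu$ be a null-homologous complex cycle, so that $\langle\mu,C\rangle=0$ for every curve $C$. The function $\varphi$ on $\P$ is continuous and nonnegative, and its integral against $\mu$ is zero. It therefore vanishes on $\supp(\mu)$.

Given $x\in X$, take a connected curve through $x$ over which $\varphi$ has positive integral. One of its components has a tangent line on which $\varphi>0$. That component lies in $Z(\mu)$, by case \ref{line_it} of Theorem~\ref{spread_thm}. By case \ref{vanish_it}, every component which meets $Z(\mu)$ lies in $Z(\mu)$. The curve is connected, so all of it lies in $Z(\mu)$. Thus $Z(\mu)=X$, and $\mu=0$ by Lemma~\ref{density_lmm}. Proposition~\ref{sullivan_prp} now provides a taming symplectic form.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Theorem~\ref{main_thm}}}}]
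In case \ref{many_it}, two of the rational curves are homologous, because $H_2(X;\mathbb Z)$ is countable. Proposition~\ref{positivity_prp} then gives \ref{rat_it}, which is \ref{imm_it} with $g=n=0$. In case \ref{imm_it}, the normal bundle has degree at least $2g$, so Proposition~\ref{automatic_prp} applies. In every case, then, some irreducible curve $C_0$ belongs to a free family. Let $\varphi$ be its closed semipositive dual, from Lemma~\ref{average_lmm}.

Join a point of $C_0$ to a point outside $C_0$ by a connected curve. Some component $C_1$ of this curve meets $C_0$ without being contained in it. By Proposition~\ref{positivity_prp}, $\int_{C_1}\varphi>0$. Given $x\in X$, join $x$ to a point of $C_1$ by a connected curve, and add $C_1$ to it. The result is a connected curve through $x$. Since $\varphi$ is semipositive, its integral over this curve is at least $\int_{C_1}\varphi>0$. The theorem follows from Proposition~\ref{criterion_prp}.
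\end{proof}

\end{document}
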